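\documentclass[11pt, twoside, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\Np}{\mathsf{N}_p}
\newcommand{\NT}{\mathsf{N}_\Theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Breakdown in the Westervelt--hyperbolic Pennes system]{Breakdown of small solutions and the sharp diffusivity threshold for the Westervelt--hyperbolic Pennes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benabbas and Said-Houari proved that small solutions of the Westervelt--Pennes--Cattaneo model are global when the sound diffusivity $b$ is positive, and left the case $b=0$ open. We show that global existence fails for $b=0$ in three dimensions. First, in a ball or a spherical shell, every nontrivial radial solution breaks down, however small and smooth it is. At ambient temperature, data of size $\eps$ have a lifespan of exact order $1/\eps$, and in a shell the gradient blows up while the pressure stays small. The proof rests on a quantity that has mean zero and yet increases along every reflected characteristic. Second, we prove that $\eps\sim b$ is the sharp threshold for bounds that are uniform in $b$. In generic shells this requires no symmetry. Third, if heat travels more slowly than sound, every bounded domain carries arbitrarily small data, in the spaces used for $b>0$, for which the problem with $b=0$ has no local solution.
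\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We study the role of sound diffusivity in the following model of ultrasonic heating, posed in a smooth bounded domain $\Om\subset\R^3$:
\begin{equation}\label{system}
\left\{
\begin{aligned}
&p_{tt}-h(\Theta)\Delta p-b\Delta p_t=k(\Theta)(p^2)_{tt},\\
&\tau m\Theta_{tt}+(m+\tau\ell)\Theta_t+\ell\Theta-\kappa\Delta\Theta=\mathcal Q(p_t)+\tau\partial_t\mathcal Q(p_t),\\
&p|_{\partial\Om}=\Theta|_{\partial\Om}=0,\qquad (p,p_t,\Theta,\Theta_t)|_{t=0}=(p_0,p_1,\Theta_0,\Theta_1).
\end{aligned}
\right.
\end{equation}
The unknowns are the acoustic pressure $p$ and the deviation $\Theta$ from the ambient temperature. The first equation is Westervelt's. In it, $h$ is the square of the sound speed, $b\ge0$ is the sound diffusivity, and $k=\beta/(\rho h)$, where $\rho>0$ is the density and $\beta>0$ measures the nonlinearity. The second equation is the bioheat equation of Pennes with Cattaneo's law for the heat flux. Its positive constants $m,\ell,\kappa,\tau$ describe heat capacity, perfusion, conductivity and relaxation. The absorbed acoustic power is $\mathcal Q(p_t)=c_{\mathcal Q}\,b\,p_t^2$, with a constant $c_{\mathcal Q}>0$.

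For $b>0$, Benabbas and Said-Houari \cite{BS} proved that small solutions of \eqref{system} are global, uniformly bounded and exponentially decaying. They posed global existence for $b=0$ as an open problem \cite[Section 3.1]{BS}.

The usual steepening argument does not settle this problem. A small smooth wave reaches the boundary long before it can break. The Dirichlet condition then reverses the sign of the pressure, and on its way back the wave undoes, to leading order, the steepening it has acquired. Any singularity must come from a residual effect that accumulates over many reflections.

\subsection{Related literature}
For $b>0$, small-data global existence for the Westervelt equation is due to Kaltenbacher and Lasiecka \cite{KL}. The smallness condition was weakened in \cite{MW} and recently by Boudjeriou and Winkler \cite{BW}. The coupling with the parabolic Pennes equation is treated in \cite{NS,Wilke}, and the local theory of \eqref{system} in \cite{BSloc}. Dekkers and Rozanova-Pierrat \cite{DR} quantified the admissible size of the data for the viscous Kuznetsov equation in $\R^n$.

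For $b=0$ in bounded domains, D\"orfler, Gerner and Schnaubelt \cite{DGS} proved local well-posedness and showed that smooth solutions need not be global. Kaltenbacher and Nikoli\'c \cite{KN} developed a local theory that is uniform in $b\ge0$.

In $\R^3$, blow-up of small solutions goes back to John \cite{John}; see \cite{Chr,KWYY} for the theory of shock formation. There an outgoing wave steepens without interruption. In one dimension the basic method is that of Lax \cite{Lax}. The result closest to ours is that of Klainerman and Majda \cite{KM}, who proved that all small nontrivial motions of the classical nonlinear string, with fixed or free ends, become singular. In one dimension the Riemann invariants are constant along characteristics. For spherical waves they are not, and blow-up criteria such as that of \cite{CCW} require strong initial compression. We know of no earlier breakdown theorem for arbitrarily small smooth solutions of Westervelt's equation in a homogeneous medium filling a bounded three-dimensional domain.

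\subsection{Main contributions}
We answer the question of \cite{BS} in the negative. In a ball or a spherical shell, \emph{no} nontrivial radial solution is global when $b=0$, and we determine the order of the lifespan. The main new tool is a correction of the Riemann invariants by the velocity potential. At ambient temperature the corrected invariants are exactly monotone along characteristics, at every amplitude. They are continuous under reflection and through the center of the ball, and their spatial mean is zero. These properties turn out to be incompatible with global existence.

The argument is stable under perturbations. This allows us to include the temperature, a small diffusivity and nonradial waves, and to show that uniform bounds require data of size $O(b)$. Finally, we exhibit a second obstruction, which is caused by Cattaneo's law and is present in every domain.

\subsection{Outline of the presentation}
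Section \ref{sec:problem} fixes the notion of solution and recalls the local theory. The theorems are stated and discussed in Section \ref{sec:main}. Section \ref{sec:char} contains the analysis along characteristics. We apply it to breakdown in Section \ref{sec:break} and to the diffusivity threshold in Section \ref{sec:thr}. Section \ref{sec:all} treats arbitrary domains.

\section{Statement of the problem}\label{sec:problem}

\begin{assumption}
The function $h$ is smooth on $\R$ and bounded below by a positive constant.
\end{assumption}

After rescaling $x$ and $p$, which multiplies $b$, $\kappa$ and $c_{\mathcal Q}$ by fixed positive numbers, we may assume that
\[
h(0)=1,\qquad k=\frac1{2h}.
\]

\textbf{Notation.} We write $\cH^j=D((-\Delta)^{j/2})$ for the scale of the Dirichlet Laplacian, and $\|\cdot\|_j$ for its norms. Thus $\cH^1=H^1_0$, $\cH^2=H^2\cap H^1_0$, and $\cH^3$ consists of the $v\in\cH^2$ with $\Delta v\in H^1_0$. We set $\cH=\cH^3\times\cH^3\times\cH^2\times\cH^1$ and
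\[
\Np(t)=\sum_{j=0}^2\|\partial_t^jp(t)\|_{H^{3-j}},\qquad
\NT(t)=\sum_{j=0}^2\|\partial_t^j\Theta(t)\|_{H^{2-j}}.
\]
Constants hidden in $\lesssim$ do not depend on $t$, $\eps$ or $b\in[0,1]$.

If $\Om$ is the ball $\{|x|<R\}$ or the shell $\{a<|x|<R\}$, we write
\[
r=|x|,\qquad I=[a,R],\qquad L=R-a,
\]
where $a=0$ for the ball and $a>0$ for a shell. A bar over a function denotes its mean over spheres. The Dirichlet eigenfunctions are products of functions $f_{n,j}(r)$, $n\ge1$, and spherical harmonics of degree $j\ge0$, with eigenvalues $\omega_{n,j}^2$. We call $\Om$ \emph{nonresonant} if
\begin{equation}\label{nonres}
L(\omega_{n,j}\pm\omega_{n',j})\notin\pi\mathbb Z\setminus\{0\}\qquad\text{for all } n,n',j\ge1.
\end{equation}

A \emph{solution} of \eqref{system} on a time interval $J$ is a pair
\[
p\in\bigcap_{j=0}^2C^j(J;H^{3-j}),\qquad \Theta\in\bigcap_{j=0}^2C^j(J;H^{2-j})
\]
that satisfies \eqref{system} and $1-2k(\Theta)p>0$. In particular $p\in C^1(J\times\overline\Om)$. The global solutions of \cite{BS} belong to this class. They have $\Np$ bounded, and they obey
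\begin{equation}\label{nondeg}
0<\alpha_1\le1-2k(\Theta)p\le\alpha_2
\end{equation}
with constants independent of time.

If $b=0$ and $\Theta_0=\Theta_1=0$, then $\Theta\equiv0$ and \eqref{system} becomes the inviscid Westervelt equation
\begin{equation}\label{W}
\big((1-p)p_t\big)_t=\Delta p,\qquad p|_{\partial\Om}=0,\qquad (p,p_t)|_{t=0}=(p_0,p_1).
\end{equation}
For this equation we admit a wider class. A \emph{$C^1$ solution} is a function $p\in C^1(J\times\overline\Om)$ with $p<1$ that satisfies \eqref{W}, the differential equation being understood in distributions.

Such solutions are unique. Indeed, the difference $v=p-\tilde p$ of two of them satisfies $(1-p)v_t-\Delta\int_0^tv=v\tilde p_t$, and it suffices to test with $v$ and apply Gronwall's inequality. Hence radial data give radial solutions. The \emph{lifespan} $T^*$ is the supremum of the $T$ for which a $C^1$ solution exists on $[0,T]$.

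\subsection{Local well-posedness of the inviscid equation}
We use two known results.

\begin{theorem}\label{local}
Let $(p_0,p_1)\in\cH^3\times\cH^2$.
\begin{enumerate}
\item[(i)] \textup{(\cite[Section 4]{KN}; see also \cite{DGS}.)} There are $\delta_0,t_0>0$, depending only on $\Om$, such that if $\|p_0\|_3+\|p_1\|_2\le\delta_0$, then \eqref{W} has a solution
\[
p\in L^\infty(0,t_0;\cH^3)\cap W^{1,\infty}(0,t_0;\cH^2)\cap H^2(0,t_0;H^1)\quad\text{with } p<1.
\]
\item[(ii)] \textup{(\cite{LY}.)} Let $\Om$ be a shell and let the data be radial, with $p_0<1$. Then $T^*>0$ and $p\in C^2([0,T^*)\times\overline\Om)$. If $T^*<\infty$ and $p$ stays in a compact subset of $(-\infty,1)$, then $(p_t,\nabla p)$ is unbounded.
\end{enumerate}
\end{theorem}

Part (ii) is the classical theory of one-dimensional hyperbolic systems, applied to $(1-p)p_t+u_r+2u/r=0$, $u_t+p_r=0$ on $I$. The data for this system are $C^2$ and compatible to second order.

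\section{Main results}\label{sec:main}

Our first theorem involves no condition on the size of the data.

\begin{theorem}[\textbf{No global radial solutions}]\label{thmA}
Let $b=0$ and let $\Om$ be a ball or a shell.
\begin{enumerate}
\item[(i)] If $(p_0,p_1)\neq(0,0)$ is radial, then \eqref{W} has no $C^1$ solution on $[0,\infty)$.
\item[(ii)] Let $(p,\Theta)$ be a radial solution of \eqref{system} on $[0,\infty)$ that satisfies \eqref{nondeg}, with $(\Theta_0,\Theta_1)\in\cH^3\times\cH^2$. Then $p\equiv0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Lifespan and gradient blow-up}]\label{thmB}
Let $\Om$ be a ball or a shell, and let $(P_0,P_1)\in\cH^3\times\cH^2$ be radial and nonzero. There are $c,C>0$ such that, for all small $\eps>0$, the lifespan of \eqref{W} with data $\eps(P_0,P_1)$ satisfies
\[
\frac c\eps\le T^*\le\frac C\eps .
\]
If $\Om$ is a shell, then moreover
\[
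\sup_{t<T^*}\|p(t)\|_{L^\infty}\le C\eps^{2/3},\qquad
\limsup_{t\uparrow T^*}\|(p_t,\nabla p)(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

\begin{theorem}[\textbf{Sharp diffusivity threshold}]\label{thmC}\leavevmode
\begin{enumerate}
\item[(i)] For every $\Om$ there are $c,C>0$ with the following property. If $0<b\le1$ and the data $U\in\cH$ satisfy $\|U\|_{\cH}\le cb$, then \eqref{system} has a global solution with $\Np+\NT\le C\|U\|_{\cH}$. It is radial if $\Om$ and $U$ are.
\item[(ii)] Let $\Om$ be a ball or a shell. Let $U\in\cH$ have pressure components $P_0,P_1$ with $(\overline{P_0},\overline{P_1})\ne(0,0)$. There is $T_0>0$, and for each $K>0$ there is $\delta>0$, such that the following holds whenever
\[
0<\eps\le\delta,\qquad 0\le b\le\delta\eps .
\]
If $(p,\Theta)$ solves \eqref{system} on $[0,T_0/\eps]$ with data $\eps U$, and if $p$ is radial or $\Om$ is nonresonant, then
\[
\sup_{0\le t\le T_0/\eps}\Np(t)>K\eps .
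\]
\item[(iii)] Shells are nonresonant for all but countably many values of $a/R$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Nonexistence in arbitrary domains}]\label{thmD}
Let $b=0$, $h'(0)\ne0$ and $\kappa<\tau m$. For every $\Om$ and every $\delta>0$ there are compactly supported data $U\in\cH$, with $p_1=0$ and $\|U\|_{\cH}\le\delta$, for which \eqref{system} has no solution on any interval $[0,T]$, $T>0$.
\end{theorem}

\subsection{Discussion of the main results}
\begin{enumerate}
\item[1.] In Theorem \ref{thmB} we may take $P_0,P_1\in C_c^\infty(\Om)$. Hence no smallness condition, in any Sobolev norm, gives global existence for \eqref{system} with $b=0$ in a ball or a shell. This holds for all values of the medium parameters.
\item[2.] The quantity $\Np$ is the one controlled in \cite{BS}. By Theorem \ref{thmC}, a bound $\Np\lesssim\eps$ holds when $\eps/b$ is small and fails when $\eps/b\to\infty$. In a nonresonant shell it fails for an open dense set of profiles $U$. Part (i) is a standard contraction argument, and the new content is its sharpness.
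\item[3.] The condition $\kappa<\tau m$ says that thermal waves are slower than sound, as they are in tissue. The data in Theorem \ref{thmD} satisfy the regularity and compatibility assumptions of \cite{BS}. In contrast to Theorems \ref{thmA} and \ref{thmB}, this result exploits the limited regularity of the temperature.
\item[4.] Some questions remain. In the ball we do not decide whether the solution ends by losing regularity or by degenerating. For smooth nonradial data we prove norm growth, but not blow-up. We also do not treat planar domains.
\end{enumerate}

\subsection{Some useful inequalities}
Multiplication is bounded from $H^2\times H^j$ to $H^j$ for $j=0,1,2$, and from $H^1\times H^1$ to $L^2$. Composition with a smooth function is Lipschitz on bounded subsets of $H^2$. We also use Agmon's inequality
\begin{equation}\label{agmon}
\|v\|_{L^\infty}\lesssim\|v\|_{L^2}^{1/4}\|v\|_{H^2}^{3/4}.
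\end{equation}
For radial $v$, Hardy's inequality and the embedding $H^1(I)\hookrightarrow C(I)$ give the first of the bounds
\begin{equation}\label{hardy}
\|v\|_{L^2(I)}+\|rv\|_{C(I)}\lesssim\|v\|_{H^1(\Om)},\qquad \|rv\|_{L^1(I)}\lesssim\|v\|_{L^2(\Om)},
\end{equation}
and the Cauchy--Schwarz inequality gives the second. Here $I$ carries the measure $\textup{d}r$. Taking spherical means is bounded on $L^2(\Om)$ and on $H^1(\Om)$.

\section{Analysis along characteristics}\label{sec:char}

We first record the decay of the temperature. We then construct the monotone quantity and bound the number of reflections that a characteristic can undergo.

\subsection{The bioheat equation}

\begin{lemma}\label{heat}
There is $\gamma>0$ such that the solution of the second equation in \eqref{system}, with right-hand side $\mathcal S\in C(J;\cH^1)$, satisfies
\[
\NT(t)\lesssim e^{-\gamma t}(\|\Theta_0\|_2+\|\Theta_1\|_1)+\sup_{t'\le t}\|\mathcal S(t')\|_1 .
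\]
For the source in \eqref{system} we have $\|\mathcal S\|_1\lesssim b\Np^2$. If $b=0$, then also
\[
\|\Theta\|_3+\|\Theta_t\|_2+\|\Theta_{tt}\|_1\lesssim e^{-\gamma t}(\|\Theta_0\|_3+\|\Theta_1\|_2).
\]
\end{lemma}

\begin{proof}
Testing with $\Theta_t$ and $\Theta$, as in \cite[Lemma 4.1]{BS}, shows that this damped wave equation generates an exponentially stable semigroup on $\cH^1\times\cH^0$. The semigroup commutes with the powers of $-\Delta$, so it decays on each $\cH^j\times\cH^{j-1}$. We apply Duhamel's formula and read off $\Theta_{tt}$ from the equation. Finally, $\mathcal S=c_{\mathcal Q}b(p_t^2+2\tau p_tp_{tt})$ is bounded by the product estimates.
\end{proof}

\subsection{The acoustic pressure equation}
Set
\[
A=\frac1{h(\Theta)},\qquad \sigma=\sqrt{A-A^2p},\qquad w=\int_0^p\sigma(p',\Theta)\dd p',\qquad g=w-\sigma p .
\]
Since $2k(\Theta)=A$, solutions satisfy $Ap<1$. The local propagation speed is $1/\sigma$. We have $\partial_pg=A^2p/(2\sigma)$, and $\sigma\le\sqrt A$ for $p\ge0$. With $p^+=\max(p,0)$, it follows that
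\begin{equation}\label{gpos}
g\ge\tfrac14A^{3/2}(p^+)^2\ge0,\qquad w+\sigma p\le2\sqrt A\,p^+ .
\end{equation}
Multiplied by $A$, the first equation in \eqref{system} takes the form
\begin{equation}\label{cons}
(\sigma^2p_t)_t=\Delta p+F_t-G,
\end{equation}
where
\begin{equation}\label{FG}
F=A_tp-\tfrac12(A^2)_t\,p^2+bA\Delta p,\qquad G=A_{tt}p-\tfrac12(A^2)_{tt}\,p^2+bA_t\Delta p .
\end{equation}

In the rest of this section $\Om$ is a ball or a shell, and $F,G$ need not be given by \eqref{FG}. We assume only that $p,\Theta,F,G$ are radial, that \eqref{cons} holds in distributions, and that
\[
p,\Theta\in C^1(J\times I),\quad Ap<1,\quad rp|_{\partial I}=0,\quad rF\in C(J\times I),\quad rG\in C(J;L^1(I)).
\]
At each time we define $\psi$ and $X$ by
\[
\psi_{rr}=r(\sigma^2p_t-F),\qquad X_{rr}=-rG,\qquad \psi|_{\partial I}=X|_{\partial I}=0 .
\]
In particular $|X|+|X_r|\lesssim\|rG\|_{L^1(I)}$. For \eqref{W}, the function $\psi/r$ is the velocity potential. The corrected Riemann invariants and their maximum are
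\[
Z_\pm=-\psi_r\pm rw,\qquad z(t)=\max_{\pm}\,\max_{r\in I}Z_\pm(t,r).
\]
The boundary conditions give
\begin{equation}\label{mean}
Z_+=Z_-\ \text{ on }\partial I,\qquad \int_I(Z_++Z_-)\dd r=0 .
\end{equation}
Thus $z(t)>0$ unless both $Z_\pm(t,\cdot)$ vanish identically. We also set
\[
D_\pm=\sigma\partial_t\pm\partial_r,\qquad \cR_\pm=-\sigma X_r\pm rF\pm r\,\partial_\Theta w\,D_\pm\Theta .
\]

A \emph{reflected characteristic} is a curve $(t(s),r(s))$ along which $t'=\sigma$, while $r$ moves back and forth in $I$ at unit speed, turning at the endpoints. It consists of outgoing \emph{legs}, on which $\textup{d}/\textup{d}s=D_+$, and incoming legs, on which $\textup{d}/\textup{d}s=D_-$. A leg is \emph{complete} if it crosses all of $I$. We continue the curve as long as $t\in J$, so that $t$ tends to $\sup J$ if there are finitely many legs.

Along the curve, $Z$ and $\cR$ stand for $Z_+,\cR_+$ on outgoing legs and for $Z_-,\cR_-$ on incoming legs. By \eqref{mean}, $Z$ is continuous in $s$.

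\begin{proposition}\label{key}
Let $t_0=\min J$, and suppose that $0<A_1\le A\le A_2$ and $z=z(t_0)>0$. Let $\Gamma$ be a reflected characteristic that starts at time $t_0$ with $Z(0)=z$. Assume that, everywhere along $\Gamma$,
\begin{equation}\label{small}
\int_0^s\cR\dd s'\ge-\frac z4,\qquad \sigma|X|\le\frac z4 .
\end{equation}
Then $\Gamma$ has at most $C(1+1/z)$ legs, where $C$ depends only on $I,A_1,A_2$. In particular,
\begin{equation}\label{length}
|J|\le CL\,(1+1/z)\sup\sigma .
\end{equation}
\end{proposition}

The proposition follows from the identities of the next lemma.

\begin{lemma}\label{ident}
The functions $\psi$ and $Z_\pm$ are $C^1$ on $J\times I$, and $\psi_t=rp+X$. Moreover,
\begin{align}
D_\pm Z_\pm&=g+\cR_\pm,\label{mono}\\
D_\pm\psi&=r(w+\sigma p)\mp Z_\pm+\sigma X.\label{Dpsi}
\end{align}
Let $e=\frac12Ap^2-\frac13A^2p^3$, so that $e\ge\frac16Ap^2$. The energy $E=\int_I(\frac12\psi_r^2+r^2e)\dd r$ satisfies
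\begin{equation}\label{energy}
E'=\int_I\big(r^2Fp+r^2\,\partial_\Theta e\,\Theta_t+r\psi G\big)\dd r .
\end{equation}
\end{lemma}

\begin{proof}
In three dimensions $r\Delta p=(rp)_{rr}$. By \eqref{cons}, the function $\psi(t)-\psi(t_0)-\int_{t_0}^t(rp+X)$ is therefore affine in $r$. It vanishes on $\partial I$, and hence everywhere. Thus $\psi_t=rp+X$, and both $\psi_{rr}$ and $\psi_{rt}=p+rp_r+X_r$ are continuous. We compute
\begin{align*}
D_\pm(-\psi_r)&=-\sigma(p+rp_r+X_r)\mp r(\sigma^2p_t-F),\\
D_\pm(\pm rw)&=w\pm r\sigma^2p_t+r\sigma p_r\pm r\,\partial_\Theta w\,D_\pm\Theta .
\end{align*}
The derivatives of $p$ cancel in the sum, which is \eqref{mono}. Identity \eqref{Dpsi} follows from $\pm\psi_r=rw\mp Z_\pm$. Finally, integration by parts gives
\[
\int_I\psi_r\psi_{rt}\dd r=-\int_Ir^2p\,(\sigma^2p_t-F)\dd r+\int_Ir\psi G\dd r .
\]
Since $\partial_pe=\sigma^2p$, this proves \eqref{energy}.
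\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The function $Y(s)=z+\int_0^sg\dd s'$ is nondecreasing. By \eqref{mono} and \eqref{small}, we have $Z\ge Y-z/4$.

Consider a complete outgoing leg, and let $Y_0\ge z$ be the value of $Y$ at its start. Since $\psi$ vanishes at both ends of the leg, \eqref{Dpsi} and \eqref{gpos} give, with all integrals taken along the leg,
\[
L\Big(Y_0-\frac z4\Big)\le\int Z\dd r=\int\big(r(w+\sigma p)+\sigma X\big)\dd r\le2R\sqrt{A_2}\int p^+\dd r+\frac{Lz}4 .
\]
Hence
\[
Y_0\le\frac{4R\sqrt{A_2}}{L}\int p^+\dd r .
\]
This has two consequences. Since $p^+<1/A_1$, we have $Y_0\le C_0$. By \eqref{gpos} and the Cauchy--Schwarz inequality, $Y$ increases along the leg by at least $c_0Y_0^2$. The constants $c_0,C_0>0$ depend only on $I,A_1,A_2$.

On each complete outgoing leg, $1/Y$ therefore decreases by at least
\[
\frac1{Y_0}-\frac1{Y_0+c_0Y_0^2}\ge\frac{c_0}{1+c_0C_0}.
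\]
As $0<1/Y\le1/z$, there are at most $(1+c_0C_0)/(c_0z)$ such legs. This bounds the total number of legs. Each leg lasts for a time at most $L\sup\sigma$, which gives \eqref{length}.
\end{proof}

\section{Breakdown and lifespan}\label{sec:break}

\subsection{Proof of Theorem \ref{thmA}}
(i) Let $p$ be a $C^1$ solution of \eqref{W} on $J$. Here $A=1$ and $F=G=0$. Hence $X=\cR_\pm=0$, the energy $E$ is constant, and $|\psi|\le\sqrt{2LE}$. If $Z_\pm(0,\cdot)$ both vanished, then $w$ and $\psi_r$ would vanish at $t=0$, and so would the data. Thus $z=z(0)>0$.

By Proposition \ref{key}, the curve $\Gamma$ has at most $C(1+1/z)$ legs, and $Z$ is positive and nondecreasing along it. We have not assumed that $\sigma$ is bounded, so it remains to bound the duration of a leg. We use
\[
w=\tfrac23(1-\sigma^3),\qquad g=\tfrac13(2-3\sigma+\sigma^3),\qquad w+\sigma p=\tfrac13(2+3\sigma-5\sigma^3)\le2-\sigma^3 .
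\]
Below, $C_1,C_2,C_3$ depend only on $I$ and on upper bounds for $z$ and $E$.

On any outgoing leg, complete or not, \eqref{Dpsi} gives
\[
\int(Z+r\sigma^3)\dd s\le2RL+2\sup|\psi|\le C_1 .
\]
An outgoing leg that reaches $r=R$ is either complete or the first leg. It therefore starts with $Z\le\max(z,C_1/L)$. Since $D_+(rZ_+)=Z_++rg\le Z_++r(1+\sigma^3)$, it ends with $Z\le C_2$. We take $C_2\ge z$, so that every incoming leg starts with $Z\le C_2$.

On an incoming leg, \eqref{mono} and \eqref{Dpsi} yield
\[
D_-(\psi+rZ_-)=2rw=\tfrac43r(1-\sigma^3).
\]
Here $\psi$ is bounded and $Z>0$. Consequently $\int r\sigma^3\dd s\le C_3$ on every leg, incoming or outgoing. By H\"older's inequality, the duration of a leg is
\[
\int\sigma\dd s\le C_3^{1/3}\Big(\int_Ir^{-1/2}\dd r\Big)^{2/3}.
\]
We conclude that
\begin{equation}\label{upper}
T^*\le C\big(1+1/z(0)\big),
\end{equation}
where $C$ depends only on $I$ and on upper bounds for $z(0)$ and $E$.

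\medskip
(ii) Suppose that $p\not\equiv0$. In this part constants may depend on the solution. Lemma \ref{heat} and \eqref{hardy} show that $\Theta$ is $C^1$ and that
\[
\|(\Theta,\Theta_t,\Theta_r)\|_{L^\infty}+\|\Theta_{tt}\|_{L^2(I)}\lesssim e^{-\gamma t}.
\]
By \eqref{nondeg}, $p$ is bounded, and $A$ and $\sigma$ lie between positive constants. From \eqref{FG} we obtain $|F|\lesssim e^{-\gamma t}|p|$ and $|G|\lesssim(|\Theta_{tt}|+\Theta_t^2)|p|$. Therefore
\begin{equation}\label{Rdecay}
|X|+|\cR_\pm|\lesssim e^{-\gamma t}.
\end{equation}

We also have $|\partial_\Theta e|\lesssim p^2$, $|\psi|\lesssim\sqrt E$ and $\|rG\|_{L^1(I)}\lesssim e^{-\gamma t}\sqrt E$. Thus \eqref{energy} gives $|E'|\lesssim e^{-\gamma t}E$, and so $\inf_{t\ge0}E(t)>0$.

Following reflected characteristics back to $t=0$, and using \eqref{mono} and \eqref{Rdecay}, we find $C_0>0$ with $Z_\pm\ge-C_0$ everywhere. Hence $(z(t)-Z_\pm)(Z_\pm+C_0)\ge0$. We integrate this inequality and use \eqref{mean}. Since $e\lesssim w^2$, the result is
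\[
E(t)\lesssim\int_I(Z_+^2+Z_-^2)\dd r\le2LC_0\,z(t).
\]
It follows that $\inf_{t\ge0}z(t)>0$. By \eqref{Rdecay}, condition \eqref{small} then holds on $J=[t_0,\infty)$ for large $t_0$. This contradicts \eqref{length}. \qed

\subsection{Proof of Theorem \ref{thmB}}
\emph{The upper bound.} Define $\Psi$ and $z_0$ by
\begin{equation}\label{z0}
\Psi''=r\overline{P_1},\qquad \Psi|_{\partial I}=0,\qquad z_0=\max_I\big(-\Psi'+r|\overline{P_0}|\big).
\end{equation}
(The bars will be needed in Section \ref{sec:thr}.) Since $\Psi'$ has mean zero, $z_0>0$ unless $\overline{P_0}=\overline{P_1}=0$. For the data $\eps(P_0,P_1)$ we have $z(0)=\eps z_0+O(\eps^2)$ and $E=O(\eps^2)$. Hence \eqref{upper} gives $T^*\le C/\eps$.

\medskip
\emph{The lower bound.} The solution in Theorem \ref{local}(i) is $C^1$ by interpolation. Put $\vartheta=(1-p)^{-1}$ and $v=\Delta p$. Applying $\Delta$ to $p_{tt}=\vartheta(v+p_t^2)$, we find that $v$ is a finite-energy solution of the Dirichlet problem for
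\[
v_{tt}-\nabla\cdot(\vartheta\nabla v)=f:=\nabla\vartheta\cdot\nabla v+v\Delta\vartheta+\Delta(\vartheta p_t^2).
\]
It is therefore continuous in the energy space and satisfies the energy identity \cite[Chapter 3, Section 8]{LM}. Let $\mathcal N^2=\int_\Om(v_t^2+\vartheta|\nabla v|^2)\dd x$. While $\|p\|_3+\|p_t\|_2$ is small, it is comparable to $\mathcal N$, and
\[
\|f\|_{L^2}\lesssim\mathcal N^2,\qquad \|\vartheta_t\|_{L^\infty}\lesssim\mathcal N .
\]
Thus $(\mathcal N^2)'\lesssim\mathcal N^3$, so $\mathcal N\le2\mathcal N(0)$ for $t\le c/\eps$. Repeated use of Theorem \ref{local}(i) gives $T^*\ge c/\eps$.

\medskip
\emph{The amplitude in a shell.} Now $p$ is $C^2$. With $\sigma^2=1-p$, the equation reads $\sigma^2p_{tt}-p_{rr}=p_t^2+2p_r/r$. Using $2\sigma p_t=D_+p+D_-p$, we can write it as
\[
D_\pm D_\mp p=\frac{(D_+p+D_-p)\,D_\mp p}{4\sigma^2}+\frac{D_+p-D_-p}r .
\]
Following Lax \cite{Lax}, we remove the mixed term by an integrating factor. Set $y_\pm=r\sqrt\sigma\,D_\mp p$ and $W=\int_0^p\sqrt{\sigma}\dd p'$. Then
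\begin{equation}\label{riccati}
D_\pm(y_\pm\mp W)=\frac{y_\pm^2}{4r\sigma^{5/2}} .
\end{equation}

Let $\eta=K\eps^{2/3}$, with $K$ to be chosen and $\eps$ small depending on $K$. The constants below do not depend on $K$. By monotonicity, $Z_\pm\ge-C\eps$ at all times. As long as $z(t)\le\eta$ we thus have $|w|\le\eta/a$, and hence
\begin{equation}\label{amp}
|p|\lesssim\eta,\qquad g\lesssim\eta^2,\qquad \tfrac12\le\sigma\le2,\qquad |W|\le1 .
\end{equation}

Suppose that $z$ first reaches $\eta$ at a time $t_1<T^*$. Follow a reflected characteristic backwards from a point where $Z=\eta$. Over a length $6L$ we have $Z\ge\eta-C\eta^2\ge\eta/2>z(0)$, so this part of the curve does not reach $t=0$. After a length between $2L$ and $3L$ it passes a point $(t_*,r_*)$, where $r_*$ is the midpoint of $I$. By \eqref{amp}, $L\le t_*\le t_1-L$.

Let $|r-r_*|\le L/4$. Both characteristics through $(t_*,r)$ extend for a length $L/4$ in each direction, without reflection and within $[0,t_1]$. Put $\xi=y_\pm\mp W$. If $|\xi|\ge2$ at $(t_*,r)$, then \eqref{riccati} shows that in one of the two directions $|\xi|$ grows at a rate at least $c\,\xi^2$. Since $\xi$ remains finite, $|\xi(t_*,r)|\le\max\{2,4/(cL)\}$.

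Hence $p_t$ and $p_r$ are bounded at these points, and so is
\[
\partial_rZ_\pm=-r\sigma^2p_t\pm(w+r\sigma p_r).
\]
One of the functions $Z_\pm(t_*,\cdot)$ is at least $\eta/2$ at $r_*$. It is therefore at least $\eta/4$ on an interval of length $c\eta$, and
\[
K^3\eps^2=\eta^3\lesssim\int_I(Z_+^2+Z_-^2)(t_*,r)\dd r\lesssim E\lesssim\eps^2 .
\]
This is false for large $K$. Thus \eqref{amp} holds on $[0,T^*)$. Since $T^*<\infty$, Theorem \ref{local}(ii) shows that the gradient is unbounded. \qed

\section{The diffusivity threshold}\label{sec:thr}

Throughout this section we write the pressure equation as
\begin{equation}\label{semi}
p_{tt}-\Delta p-b\Delta p_t=f(p,\Theta):=2k(\Theta)(pp_{tt}+p_t^2)+(h(\Theta)-1)\Delta p .
\end{equation}

\subsection{Proof of Theorem \ref{thmC}(i)}
For $j=2,3$, with time norms taken over $(0,\infty)$, let
\[
\|v\|_{(j)}=\sup_t\big(\|v\|_j+\|v_t\|_{j-1}\big)+\sqrt b\,\big(\|v\|_{L^2\cH^j}+\|v_t\|_{L^2\cH^j}+\|v_{tt}\|_{L^2\cH^{j-2}}\big).
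\]
The solution of $v_{tt}-\Delta v-b\Delta v_t=f$, constructed by eigenfunction expansion, satisfies
\begin{equation}\label{lin}
\|v\|_{(j)}\lesssim\|v(0)\|_j+\|v_t(0)\|_{j-1}+b^{-1/2}\|f\|_{L^2\cH^{j-2}} .
\end{equation}
Indeed, testing with $(-\Delta)^{j-1}v_t$ controls the supremum and $\sqrt b\,\|v_t\|_{L^2\cH^j}$. Testing with $b(-\Delta)^{j-1}v$ then controls $\sqrt b\,\|v\|_{L^2\cH^j}$, and the equation controls $v_{tt}$.

Consider the pairs with $p\in\bigcap_{j=0}^2C^j([0,\infty);\cH^{3-j})$ and $(\Theta,\Theta_t)\in C([0,\infty);\cH^2\times\cH^1)$ for which
\[
\|p\|_{(3)}+\|p_t\|_{(2)}+\sup_t\big(\|\Theta\|_2+\|\Theta_t\|_1\big)\le\varrho\le1 .
\]
For $f=f(p,\Theta)$ we have
\begin{align*}
f_t={}&2k'(\Theta)\Theta_t(pp_{tt}+p_t^2)+2k(\Theta)(pp_{ttt}+3p_tp_{tt})\\
&+h'(\Theta)\Theta_t\Delta p+(h(\Theta)-1)\Delta p_t .
\end{align*}
The product estimates give $\|f\|_1\lesssim\varrho\Np$ and $\|f_t\|_0\lesssim\varrho(\Np+\|p_{ttt}\|_0)$. With $\mathcal S$ as in Lemma \ref{heat}, it follows that
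\[
\|f\|_{L^2\cH^1}+\|f_t\|_{L^2\cH^0}\lesssim b^{-1/2}\varrho^2,\qquad \|f(0)\|_1\lesssim\varrho^2,\qquad \sup_t\|\mathcal S\|_1\lesssim b\varrho^2 .
\]

Map $(p,\Theta)$ to the solution of the two linear equations with sources $f,\mathcal S$ and data $U$. We apply Lemma \ref{heat} to the new temperature and \eqref{lin} with $j=3$ to the new pressure. We also apply \eqref{lin} with $j=2$ to the time derivative of the new pressure, whose data are $(p_1,\Delta p_0+b\Delta p_1+f(0))$. The image then has norm at most $C_0(\|U\|_{\cH}+\varrho^2/b)$.

The same product estimates, applied to differences, give a Lipschitz constant $O(\varrho/b)$. For $\varrho=2C_0\|U\|_{\cH}$ and $\|U\|_{\cH}\le cb$ with $c$ small, the map is a contraction of this set into itself. It preserves radial symmetry, and its fixed point is the required solution. \qed

\subsection{Proof of Theorem \ref{thmC}(ii)}
Let $z_0>0$ be given by \eqref{z0}, and let $C$ be the constant of Proposition \ref{key} for $A_1=A_2=1$. We set $T_0=5CL/z_0$.

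Suppose that the assertion fails for some $K$. Then there is a sequence of solutions, with $\eps\to0$ and $b/\eps\to0$, such that $\Np\le K\eps$ on $J=[0,T_0/\eps]$. The symbols $O$ and $o$ refer to this sequence.

\medskip
\emph{Step 1: the equation for the spherical mean.} By Lemma \ref{heat},
\[
\NT=O(\eps e^{-\gamma t}+b\eps^2),\qquad \int_J\NT\dd t=O(\eps).
\]
With $F,G$ from \eqref{FG}, set $F^*=F+(1-p-\sigma^2)p_t$. Then \eqref{cons} becomes $((1-p)p_t)_t=\Delta p+F^*_t-G$. Since $1-p-\sigma^2=(1-A)+(A^2-1)p$, the product estimates give
\[
\|F^*\|_{H^1}=O(\eps\NT+b\eps),\qquad \|G\|_{L^2}=O(\eps\NT).
\]
Let $q=\overline p$ and $V=\frac12\overline{(p-q)^2}$. Taking spherical means, we obtain
\[
\big((1-q)q_t\big)_t=\Delta q+(\overline{F^*}+V_t)_t-\overline G .
\]
We apply Section \ref{sec:char} to this equation, with pressure $q$ and temperature zero. From now on $\sigma=\sqrt{1-q}=1+O(\eps)$. By \eqref{hardy},
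\[
z(0)=\eps z_0+o(\eps),\qquad X=O(\eps^2),\qquad \cR_\pm=\pm rV_t+O(\eps\NT+b\eps).
\]
The last error term has integral $O(\eps^2+b)=o(\eps)$ along $\Gamma$. We claim that also
\begin{equation}\label{claim}
\sup_s\Big|\int_0^s\pm rV_t\dd s'\Big|=o(\eps),
\end{equation}
where the sign is that of the current leg. Given this claim, \eqref{small} holds for small $\eps$. Then \eqref{length} yields
\[
\frac{T_0}\eps\le2CL\Big(1+\frac2{\eps z_0}\Big),
\]
which contradicts the choice of $T_0$ as $\eps\to0$. If $p$ is radial, then $V=0$ and the proof is complete.

\medskip
\emph{Step 2: proof of \eqref{claim} for nonresonant $\Om$.} This is an averaging argument of the kind used in \cite{MR,Sch}. Let $\Pi$ be the projection onto the eigenfunctions with $\omega_{n,j}\le M$, and define $V^M$ as $V$ with $\Pi p$ in place of $p$. By \eqref{agmon}, $\|(1-\Pi)v\|_{L^\infty}\lesssim M^{-1/2}\|v\|_2$. Hence
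\[
V_t-V^M_t=O(\eps^2M^{-1/2}),
\]
uniformly in $M$.

Fix $M$ and $S$, and consider a piece $s_0\le s\le s_0+S$ of $\Gamma$. On it, $t(s)=t(s_0)+s-s_0+o(1)$. By \eqref{semi}, $\|p_{tt}-\Delta p\|_{L^2}=O(\eps^2+b\eps)=o(\eps)$. Let $c(t)$ be the coefficient of $p$ with respect to a real normalized eigenfunction of frequency $\omega\le M$. Then $c''+\omega^2c=o(\eps)$, and so
\[
(c,c')(t(s))=\eps\operatorname{Re}\big(\alpha\,(1,i\omega)e^{i\omega(s-s_0)}\big)+o(\eps),\qquad \alpha=O(1),
\]
uniformly over all such pieces.

Distinct spherical harmonics are orthogonal, so $V^M$ only couples modes of the same degree $j\ge1$. Up to $o(\eps^2)$, the value of $V^M_t$ on the piece is therefore a finite sum, with bounded coefficients, of terms
\[
\eps^2\,\nu\,e^{i\nu(s-s_0)}f_{n,j}(r(s))f_{n',j}(r(s)),\qquad \nu=\pm\omega_{n,j}\pm\omega_{n',j}.
\]
The factor $\nu$ comes from the time derivative, and it removes the terms with $\nu=0$. For the others, $e^{2iL\nu}\ne1$ by \eqref{nonres}. The function $s\mapsto\pm rf_{n,j}f_{n',j}$ is bounded and $2L$-periodic along $\Gamma$. Summing a geometric series over its periods, we obtain
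\[
\Big|\int_{s_0}^{s_0+S}\pm rV^M_t\dd s\Big|\le\eps^2\big(C_M+o(1)\big),
\]
where $C_M$ does not depend on $S$.

Every initial part of $\Gamma$ consists of $O(1/(\eps S))$ such pieces and a remainder of length less than $S$. Thus
\[
\limsup_{\eps\to0}\ \frac1\eps\sup_s\Big|\int_0^s\pm rV_t\dd s'\Big|\lesssim\frac{C_M}S+M^{-1/2}.
\]
Letting $S\to\infty$ and then $M\to\infty$ proves \eqref{claim}. \qed

\subsection{Proof of Theorem \ref{thmC}(iii)}
By scaling we may take $L=1$. Then $\omega_{n,j}^2$ is the $n$th Dirichlet eigenvalue of $-\partial_y^2+j(j+1)(a+y)^{-2}$ on $(0,1)$. It is simple, and hence real analytic in $a>0$. By the min-max principle,
\[
\omega_{n,j}=n\pi+\frac{j(j+1)}{2n\pi a^2}+O(a^{-3})\qquad\text{as }a\to\infty .
\]
For $j\ge1$, the function $a\mapsto\omega_{n,j}\pm\omega_{n',j}$ is thus nonconstant, except for the difference with $n=n'$, which is zero. A nonconstant analytic function takes values in $\pi\mathbb Z$ at only countably many points. \qed

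\section{Nonexistence in arbitrary domains}\label{sec:all}

In this section the hypotheses of Theorem \ref{thmD} are in force. We superpose slow thermal waves whose interference pattern moves at the speed of sound, and use this pattern to compress an acoustic pulse.

The thermal waves are Bessel beams \cite{Dur}. The logarithmic gain is of the type behind the failure of the endpoint Strichartz estimate \cite{KMach} and the counterexamples of Lindblad \cite{Lind}. The scheme of combining a large deformation, a high-frequency perturbation and a gluing argument follows Bourgain and Li \cite{BL}.

\begin{lemma}\label{block}
Let $B\subset\Om$ be a ball of radius $\varrho\le1$, and let $\delta,M>0$. There are $p_0,\Theta_0,\Theta_1\in C_c^\infty(B)$ with
\[
\|p_0\|_3+\|\Theta_0\|_2+\|\Theta_1\|_1\le\delta
\]
and with the following property. No solution of \eqref{system} on $[0,\varrho/10]$, whose data agree with $(p_0,0,\Theta_0,\Theta_1)$ in $B$, satisfies both $\Np\le M$ and $1-2k(\Theta)p\ge\frac12$ on that interval.
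\end{lemma}

\begin{proof}
We center $B$ at the origin and write $x=(x',x_3)$, $y=x_3-t$ and $T=\varrho/10$. Fix $\Phi\in C_c^\infty(\R)$ with $\|\Phi'''\|_{L^2}=1$, and put $\delta'=\delta/(4\|\Phi^{(6)}\|_{L^2})$.

\medskip
\emph{Step 1: the temperature.} Let $c_T^2=\kappa/(\tau m)<1$ and $\alpha_\pm=\frac12(1/\tau\pm\ell/m)$. Define $\nu_n>0$ by $c_T^2\nu_n^2=(1-c_T^2)n^2+\alpha_-^2$, so that $\nu_n$ is comparable to $n$. With $\mathsf J_0$ the Bessel function, set
\[
\Theta^N=-\operatorname{sgn}h'(0)\,(\log N)^{-3/4}e^{-\alpha_+t}\sum_{n=1}^N\frac{\sin(ny)}{n^2}\,\mathsf J_0(\nu_n|x'|).
\]
Since $\Delta_{x'}\mathsf J_0(\nu|x'|)=-\nu^2\mathsf J_0(\nu|x'|)$, this function solves the homogeneous bioheat equation in $\R^3$.

The function $\mathsf J_0(|\xi|)$ on $\R^2$ and all its derivatives are $O((1+|\xi|)^{-1/2})$. On the cylinder $\{|x'|<1,\ |x_3|<\pi\}$, which contains $B$, the terms of the sum are orthogonal. Therefore
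\[
\|\Theta^N(0)\|_{H^2(B)}^2+\|\Theta^N_t(0)\|_{H^1(B)}^2\lesssim(\log N)^{-3/2}\sum_{n=1}^N\frac1n\longrightarrow0 .
\]
Let $(\Theta_0,\Theta_1)$ be $(\Theta^N,\Theta^N_t)(0)$ multiplied by a fixed cutoff in $C_c^\infty(B)$ that equals $1$ for $|x|\le\varrho/2$. For large $N$ we have $\|\Theta_0\|_2+\|\Theta_1\|_1\le\delta/2$ and $h(\Theta^N)\le2$.

Since $\Theta^N$ vanishes for $y=0$, there are smooth functions $\theta$ and $\tilde h$ with
\[
h(\Theta^N)=1+2\theta(t,x')\,y+y^2\tilde h,\qquad \theta(t,0)\le-\tfrac12|h'(0)|e^{-\alpha_+t}(\log N)^{1/4}.
\]
Put $\mu(t,x')=\exp(-\int_0^t\theta\dd t')$. Then $\mu(T,0)\to\infty$ as $N\to\infty$. We can thus fix $N$, and a function $\chi\in C_c^\infty(\{|x'|<\varrho/10\})$ supported close to $0$, such that
\begin{equation}\label{choice}
\|\chi\|_{L^2}=1,\qquad M\|\Phi\|_{L^2}\,\|\chi\,\mu(T,\cdot)^{-3/2}\|_{L^2}\le\delta'/2 .
\end{equation}

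\medskip
\emph{Step 2: the pressure.} Let
\[
p_0=\delta'\lambda^{-5/2}\chi(x')\Phi'''(\lambda x_3).
\]
For large $\lambda$ we have $\|p_0\|_3\le\delta/2$ and $\|p_0\|_1=O(\lambda^{-2})$. From now on, constants may depend on $M$ and on everything fixed above, but not on $\lambda$ or on the solution.

Suppose that a solution as in the statement exists. By finite speed of propagation, $\Theta=\Theta^N$ in the cone $\mathcal K=\{|x|\le\varrho/2-2t,\ 0\le t\le T\}$. There,
\[
(1-2k(\Theta)p)\,p_{tt}-h(\Theta)\Delta p=2k(\Theta)p_t^2 .
\]
The coefficients on the left are bounded in $C^1(\mathcal K)$, the propagation speed is at most $2$, and $p_t$ is bounded. The energy inequality in $\mathcal K$ gives, on $B'=\{|x|<3\varrho/10\}$ and for $t\le T$,
\[
\|p\|_{H^1(B')}+\|p_t\|_{L^2(B')}=O(\lambda^{-2}).
\]
Interpolation with $\Np\le M$ yields
\[
\|p_t\|_{L^\infty(B')}=O(\lambda^{-1/2}),\qquad \|\Delta p\|_{L^4(B')}\lesssim\|p\|_{H^{11/4}(B')}=O(\lambda^{-1/4}).
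\]
By the equation, $\|p_{tt}\|_{L^4(B')}=O(\lambda^{-1/4})$. It follows that
\begin{equation}\label{fsmall}
\|p_{tt}-h(\Theta)\Delta p\|_{L^2(B')}\lesssim\|pp_{tt}+p_t^2\|_{L^2(B')}=O(\lambda^{-9/4}).
\end{equation}

\medskip
\emph{Step 3: duality.} Consider the test function $\zeta=\chi\mu\,\Phi''(\lambda\mu y)$. For large $\lambda$ and $t\le T$, its spatial support $\Sigma_t$ lies in $B'$ and has measure $O(\lambda^{-1})$. Using $H^1\hookrightarrow L^6$, we get
\begin{equation}\label{slab}
\|\zeta\|_{L^2}=O(\lambda^{-1/2}),\qquad \|p\|_{L^1(\Sigma_t)}=O(\lambda^{-17/6}).
\end{equation}
Let $\hat\partial_t=\partial_t+\partial_3$ be the time derivative at fixed $(x',y)$, and write $h=h(\Theta^N)$. Then
\[
\zeta_{tt}-\Delta(h\zeta)=-2\partial_3\big(\hat\partial_t\zeta+\partial_3(\theta y\zeta)\big)+\hat\partial_t^2\zeta-\partial_3^2(y^2\tilde h\zeta)-\Delta_{x'}(h\zeta).
\]
The first term on the right vanishes because $\mu_t=-\theta\mu$. The remaining terms are $O(1)$, and so is $\hat\partial_t\zeta$, because $\lambda y$ is bounded on the support of $\zeta$.

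Set $\mathcal P(t)=\int(p_t\zeta-p\zeta_t)\dd x$. By \eqref{fsmall} and \eqref{slab},
\[
\mathcal P'=\int(p_{tt}-h\Delta p)\,\zeta\dd x-\int p\,\big(\zeta_{tt}-\Delta(h\zeta)\big)\dd x=O(\lambda^{-11/4}).
\]
At $t=0$ we have $\mu=1$ and $\zeta_t=-\lambda\chi\Phi'''(\lambda x_3)+O(1)$. Hence
\[
\mathcal P(0)=\delta'\lambda^{-5/2}+O(\lambda^{-7/2}).
\]
At $t=T$ we use $\zeta_t=-\partial_3\zeta+O(1)$ and $\zeta=\lambda^{-2}\partial_3^2\big(\chi\mu^{-1}\Phi(\lambda\mu y)\big)$. Integration by parts gives
\[
\mathcal P(T)=\lambda^{-2}\int\partial_3^2(p_t-\partial_3p)\,\chi\mu^{-1}\Phi(\lambda\mu y)\dd x+O(\lambda^{-17/6}).
\]
By the Cauchy--Schwarz inequality and \eqref{choice}, the first term is at most $\frac12\delta'\lambda^{-5/2}$ in absolute value. Comparing $\mathcal P(0)$ and $\mathcal P(T)$, we arrive at $\delta'\le\frac12\delta'+O(\lambda^{-1/4})$. This is false once $\lambda$ is fixed large enough.
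\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
We may assume that $\delta$ is small. Choose disjoint balls $B_j$, $j\ge1$, in a compact subset of $\Om$, with radii $\varrho_j\le1$ tending to zero. Apply Lemma \ref{block} in $B_j$, with $2^{-j}\delta$ in place of $\delta$ and with $M=j$. Let $U$ be the sum of the resulting data. Then $U$ has compact support, $p_1=0$ and $\|U\|_{\cH}\le\delta$.

Suppose that $U$ has a solution on some interval $[0,T]$. Then $\Np$ is bounded there. Since $\delta$ is small, continuity gives $1-2k(\Theta)p\ge\frac12$ after we shorten $T$. For large $j$ we have $\varrho_j/10\le T$ and $\Np\le j$, which contradicts Lemma \ref{block} in $B_j$. \qed

\begin{thebibliography}{99}

\bibitem{BS} I. Benabbas and B. Said-Houari, \emph{Global existence and asymptotic behavior of the Westervelt--hyperbolic Pennes system}, arXiv:2404.03920.

\bibitem{BSloc} I. Benabbas and B. Said-Houari, \emph{The Westervelt--Pennes--Cattaneo model: local well-posedness and singular limit for vanishing relaxation time}, arXiv:2304.02881.

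\bibitem{BW} T. Boudjeriou and M. Winkler, \emph{Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: a unifying approach covering $W^{1,q}$-small initial data}, arXiv:2609.02795.

\bibitem{BL} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015).

\bibitem{CCW} H. Cai, G. Chen and T.-Y. Wang, \emph{Singularity formation for radially symmetric expanding wave of compressible Euler equations}, arXiv:2001.06753.

\bibitem{Chr} D. Christodoulou, \emph{The Formation of Shocks in 3-Dimensional Fluids}, European Mathematical Society, 2007.

\bibitem{DR} A. Dekkers and A. Rozanova-Pierrat, \emph{Cauchy problem for the Kuznetsov equation}, arXiv:1711.09789.

\bibitem{DGS} W. D\"orfler, H. Gerner and R. Schnaubelt, \emph{Local well-posedness of a quasilinear wave equation}, Appl. Anal. 95 (2016).

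\bibitem{Dur} J. Durnin, \emph{Exact solutions for nondiffracting beams. I. The scalar theory}, J. Opt. Soc. Amer. A 4 (1987).

\bibitem{John} F. John, \emph{Blow-up for quasi-linear wave equations in three space dimensions}, Comm. Pure Appl. Math. 34 (1981).

\bibitem{KL} B. Kaltenbacher and I. Lasiecka, \emph{Global existence and exponential decay rates for the Westervelt equation}, Discrete Contin. Dyn. Syst. Ser. S 2 (2009).

\bibitem{KN} B. Kaltenbacher and V. Nikoli\'c, \emph{Parabolic approximation of quasilinear wave equations with applications in nonlinear acoustics}, SIAM J. Math. Anal. 54 (2022); arXiv:2011.07360.

\bibitem{KMach} S. Klainerman and M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993).

\bibitem{KM} S. Klainerman and A. Majda, \emph{Formation of singularities for wave equations including the nonlinear vibrating string}, Comm. Pure Appl. Math. 33 (1980), 241--263.

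\bibitem{KWYY} S. Klainerman, Q. Wang, S. Yang and P. Yu, \emph{Inevitable shock formation for 3-D compressible Euler flows}, arXiv:2608.09843.

\bibitem{Lax} P. D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. 5 (1964).

\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University, 1985.

\bibitem{Lind} H. Lindblad, \emph{Counterexamples to local existence for quasilinear wave equations}, Math. Res. Lett. 5 (1998).

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{MR} A. Majda and R. Rosales, \emph{Resonantly interacting weakly nonlinear hyperbolic waves. I. A single space variable}, Stud. Appl. Math. 71 (1984).

\bibitem{MW} S. Meyer and M. Wilke, \emph{Optimal regularity and long-time behavior of solutions for the Westervelt equation}, Appl. Math. Optim. 64 (2011).

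\bibitem{NS} V. Nikoli\'c and B. Said-Houari, \emph{The Westervelt--Pennes model of nonlinear thermoacoustics: global solvability and asymptotic behavior}, J. Differential Equations 336 (2022).

\bibitem{Sch} S. Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations 114 (1994).

\bibitem{Wilke} M. Wilke, \emph{$L_p$-$L_q$-theory for a quasilinear non-isothermal Westervelt equation}, arXiv:2204.09630.

\end{thebibliography}

\end{document}
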